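\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\MCG}{\operatorname{MCG}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Out}{\operatorname{Out}}

\title{The symmetry groups of non-strong corks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cork fails to be strong if its boundary diffeomorphism, which does not extend over the given contractible 4-manifold, extends over some homology ball. Hayden and Piccirillo found involutions with this property. We show that every finitely generated virtually abelian group $G$ embeds in the mapping class group of a homology sphere so that each of finitely many prescribed subgroups is exactly the part of $G$ that extends over some contractible filling. In particular, there are non-strong corks of infinite order. Conversely, any other group that is the group of a cork must contain a nonabelian free subgroup. We also show that every exotic pair of closed, simply connected 4-manifolds is related by an orientation-reversing twist along a non-strong cork with hyperbolic boundary.
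\end{abstract}

\maketitle

A \emph{filling} of an integer homology 3-sphere $Y$ is a smooth, compact, contractible 4-manifold $W$ with an identification of $\partial W$ with $Y$. For fillings, $W\cong W'$ means that there is a diffeomorphism restricting to the identity on $Y$. The mapping class group $\MCG(Y)$, in which we include orientation-reversing classes, acts on fillings by changing the identification, and $gW\cong W$ exactly when $g$ extends to a diffeomorphism of $W$. When it does not, $(W,g)$ is a \emph{cork}. More generally, a \emph{$G$-cork} is a filling $W$ with a subgroup $G\leq \MCG(Y)$ of which only the identity extends; in \cite{AKMR} these are called weakly equivariant. Cutting out and regluing corks accounts for all exotic smooth structures on closed, simply connected 4-manifolds \cite{CFHS,Matveyev}.

A cork $(W,g)$ is \emph{strong} if $g$ extends over no homology ball bounded by $Y$. Many familiar corks are strong \cite{LRS,DHM}, including infinitely many of Gompf's corks of infinite order \cite{DMZ}. Hayden and Piccirillo \cite{HP} proved that not all corks are strong, by exhibiting involutions that extend over one filling but not over another. We show that the fillings of a single homology sphere can disagree in any prescribed way about a whole group of symmetries, which may be infinite.

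\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated virtually abelian group, $w\colon G\to\{\pm1\}$ a homomorphism, and $H_1,\dots,H_m$ any subgroups of $G$. There are a homology sphere $Y$, an embedding $G\hookrightarrow\MCG(Y)$ with orientation character $w$, and fillings $W_1,\dots,W_m$ of $Y$ such that $g\in G$ extends over $W_j$ if and only if $g\in H_j$.
\end{theorem}

Taking $H_1=1$ and $H_2=G$ gives a $G$-cork none of whose elements is strong. The main theorem of \cite{HP} is the case $G=\Z/2$, and it is remarked there that higher orders can be arranged. In hindsight, the finite equivariant corks of Auckly, Kim, Melvin and Ruberman \cite{AKMR} are not strong either, since they are made by altering one summand of a symmetric boundary sum. We know of no earlier non-strong $\Z$-cork. Leaving strength aside, the largest class of groups previously realized is that of Masuda \cite{Masuda}, who built on \cite{AKMR,Gompf,Tange} to obtain $G$-corks when $G$ is an extension of $\Z^k$ by a finite group that is solvable or lies in $SO(4)$.

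The hypothesis on $G$ in Theorem~\ref{thm:main} cannot be weakened without admitting free groups.

\begin{theorem}\label{thm:sharp}
For a group $G$ with no nonabelian free subgroup, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a $G$-cork.
\item[(b)] There is a $G$-cork such that all of $G$ extends over another filling of its boundary.
\item[(c)] $G$ is finitely generated and virtually abelian.
\end{enumerate}
\end{theorem}

For example, there are no corks for $\mathbb{Q}$, for $\Z\wr\Z$, or for the integral Heisenberg group. Theorem~\ref{thm:sharp} falls short of a full classification in one respect: we do not know whether the free group of rank two has a cork, strong or otherwise. If it does not, then the theorem holds for all groups.

Hayden and Piccirillo also introduced corks whose boundary map reverses orientation, and asked whether twisting along one can change the smooth structure of a closed 4-manifold. In the simply connected case, such twists produce every possible change. We always orient a twisted manifold by the complement of the cork.

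\begin{theorem}\label{thm:closed}
Let $G$ be a finite group and $w\colon G\to\{\pm1\}$ a homomorphism. Let $X_g$, for $g\in G$, be closed, oriented, simply connected smooth 4-manifolds, all orientation-preservingly homeomorphic. There are a contractible $W\subset X_1$ and a homomorphism $G\to\MCG(\partial W)$ with orientation character $w$ such that regluing $W$ by $g$ gives $X_g$, and all of $G$ extends over another filling of $\partial W$. If $|G|=2$, then for either choice of $w$ we may take $\partial W$ to be hyperbolic, with $G$ generated by a smooth involution.
\end{theorem}

For cyclic $G$ and trivial $w$, the realization of the $X_g$ is due to Melvin and Schwartz \cite{MS}, whose work we use. The case of orientation-preserving involutions can be extracted from \cite{Matveyev} and the equivariant hyperbolization of \cite{AKMRhyp}. What is new is that $G$ and $w$ are arbitrary, and that an orientation-reversing twist can be had with hyperbolic boundary.

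\medskip

The proof of Theorem~\ref{thm:main} has two ingredients. The first is one of Gompf's corks. Let $P$ be the exterior of the stevedore knot, let $I=[-1,1]$, and let $C$ be obtained from $I\times P$ by attaching a $(-1)$-framed 2-handle along a meridian in $\{1\}\times\operatorname{int}P$. Let $f$ be the diffeomorphism of $M=\partial C$ that is supported in $I\times\partial P$ and turns the torus $\{s\}\times\partial P$ once along the longitude as $s$ traverses $I$. This is the cork $C(2,1;-1)$ of \cite{Gompf}.

By \cite[Theorems 1.2 and 1.5 and their proofs]{Gompf}, $C$ embeds in $K3\,\#\,\overline{\mathbb{CP}}{}^2$ so that regluing by $f^k$ gives the blowup of a knot surgery on $K3$. The knot is the twist knot with Alexander polynomial $1-k(t-2+t^{-1})$. Write $Z_C$ for the exterior of this embedding, and put $C_k=f^kC$. The knot surgery formula \cite{FS} and the blowup formula give:
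\begin{equation}\label{eq:gompf}
Z_C\cup_M C_k \text{ has two Seiberg--Witten basic classes if } k=0, \text{ and six if } k\neq0.
\end{equation}
We chose the stevedore knot because it is slice.

\begin{lemma}\label{lem:infty}
There is a filling $C_\infty$ of $M$ over which $f$ extends.
\end{lemma}

\begin{proof}
Let $E\subset B^4$ be the exterior of a slice disk. Then $\partial E=P\cup V$, where $V=S^1\times D^2$, the circle $S^1$ is a meridian of the knot, and $\partial D^2$ is a longitude. Form
\[
R=(\{-1\}\times E)\ \cup\ (I\times V)\ \cup\ (\{1\}\times E),
\]
so that $\partial R=\partial(I\times P)$. The inclusion $V\to E$ is a homology equivalence and the meridian normally generates $\pi_1(E)$. Hence $R$ is a homology circle whose fundamental group is normally generated by the meridian. Attaching to $R$ the same 2-handle as before therefore gives a filling $C_\infty$ of $M$.

On $I\times\partial V$ we have $f(s,\theta,z)=(s,\theta,e^{i\alpha(s)}z)$, where $\alpha$ equals $0$ near $-1$ and $2\pi$ near $1$. This formula defines a diffeomorphism of $I\times V$, which extends by the identity over the rest of $C_\infty$.
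\end{proof}

\begin{remark}
Thus $(C,f)$ is itself a non-strong $\Z$-cork. It is of Mazur type, has irreducible boundary, and produces infinitely many exotic closed 4-manifolds \cite{Gompf}. By contrast, the same construction applied to the figure-eight knot gives a strong cork \cite{DMZ}.
\end{remark}

The second ingredient is a boundary sum whose summands can be permuted. Such sums go back to \cite{Matveyev,AKMR,MS}; here we need the whole symmetric group to act. For this construction $M$ may be any homology sphere.

Fix an embedding $e\colon B^3\to M$ and finitely many disjoint embeddings $b_i\colon B^3\to S^3$, not necessarily orientation-preserving. Given 4-manifolds $A_i$ with boundary $M$, let $\natural A_i$ be obtained by gluing each $A_i$ to $B^4$, with $e(x)$ identified with $b_i(x)$. Its boundary $Y$ is a connected sum of copies of $\pm M$ and does not depend on the $A_i$. A diffeomorphism of $B^4$ that permutes the maps $b_i$ induces a diffeomorphism of $Y$, which acts on these sums by permuting the summands. For two sums we have
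\begin{equation}\label{eq:glue}
(\natural Z_i)\cup_Y(\natural A_i)\ \cong\ \mathop{\#}_i\,\pm(Z_i\cup_M A_i).
\end{equation}

Now let $b_1,\dots,b_n$ parametrize disjoint round balls that differ by translations, inside a coordinate ball $D$ in the open upper hemisphere. Let $r$ be the reflection of $B^4$ exchanging the hemispheres, and put $b_{n+i}=rb_i$. Consider a loop of unordered configurations of $n$ points in $\operatorname{int}D$, based at the centers of the balls. It can be followed by an isotopy of $D$ rel boundary that carries the balls along without rotating them, shrinking them on the way if necessary. The final map permutes $b_1,\dots,b_n$. By isotopy extension, its isotopy class among such maps depends only on the homotopy class of the loop, and concatenation corresponds to composition. Since $D$ is 3-dimensional, the ordered configuration space is simply connected, so these homotopy classes form the symmetric group $S_n$.

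Perform each isotopy in $D$ and its mirror image in $r(D)$ simultaneously. The resulting diffeomorphisms of $S^3$ commute with $r$, and they extend over $B^4$ because they are isotopic to the identity. We obtain a homomorphism
\begin{equation}\label{eq:sym}
S_n\times\{\pm1\}\longrightarrow\MCG(Y).
\end{equation}
A permutation $\sigma$ preserves orientation and moves the summands in positions $i$ and $n+i$ to positions $\sigma(i)$ and $n+\sigma(i)$. The element $-1$ acts by $r$, so it reverses orientation and exchanges positions $i$ and $n+i$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $M=\partial C$, and choose $e$ away from the support of $f$. Write $\Zb=\Z\cup\{\infty\}$, with $\infty+k=\infty$. By Lemma~\ref{lem:infty}, $fC_a\cong C_{a+1}$ for every $a\in\Zb$. The wreath product $\Z\wr S_n=\Z^n\rtimes S_n$ acts faithfully on $\Zb{}^n$ by translating and permuting coordinates.

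Let $f_i\in\MCG(Y)$ be given by $f$ on the summands in positions $i$ and $n+i$. These classes commute with one another and with $r$, and $\sigma f_i\sigma^{-1}=f_{\sigma(i)}$. So \eqref{eq:sym} extends to a homomorphism
\[
\rho\colon(\Z\wr S_n)\times\{\pm1\}\longrightarrow\MCG(Y).
\]
For $a\in\Zb{}^n$, let $W(a)$ be the sum with $C_{a_i}$ in positions $i$ and $n+i$. By construction,
\begin{equation}\label{eq:equiv}
\rho(\gamma,\pm1)\,W(a)\cong W(\gamma a).
\end{equation}

We claim that $W(a)\cong W(a')$ only if $a=a'$. For a filling $A$ of $M$, let $\beta(A)$ be the number of basic classes of $Z_C\cup_MA$, a closed manifold with $b_1=0$ and $b^+=3$. If $c\in\Z$, then by \eqref{eq:gompf} the function $k\mapsto\beta(f^kC_c)$ equals $2$ at $k=-c$ and $6$ elsewhere. If $c=\infty$, it is constant. So this function determines $c\in\Zb$.

Suppose $W(a)\cong W(a')$, and fix $i\leq n$ and $k\in\Z$. Glue to both fillings the sum that has $f^{-k}Z_C$ in position $i$ and $C$ in every other position. The union of two fillings is a homotopy sphere, so \eqref{eq:glue} gives an orientation-preserving diffeomorphism
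\[
(Z_C\cup_Mf^kC_{a_i})\,\#\,\Sigma\ \cong\ (Z_C\cup_Mf^kC_{a'_i})\,\#\,\Sigma'
\]
for some homotopy spheres $\Sigma$ and $\Sigma'$. Summing with a homotopy sphere does not change the Seiberg--Witten invariants \cite[Theorem 14.1.1]{Froyshov}. Hence $\beta(f^kC_{a_i})=\beta(f^kC_{a_i'})$ for all $k$, and $a_i=a_i'$ as claimed.

Next we show that any subgroup $H\leq G$ is the stabilizer of a point of $\Zb{}^d$, for some $d$ and some homomorphism $G\to\Z\wr S_d$. This is a variant of the Kaloujnine--Krasner embedding used in \cite{Masuda}; the symbol $\infty$ is what allows $H$ to be arbitrary. Choose a free abelian subgroup $L\leq G$ of finite index. Replacing $L$ by its subgroup of $q$th powers, where $q$ annihilates the torsion of $L/(L\cap H)$, we may assume that $L/(L\cap H)$ is torsion-free. Then $L\cap H$ is the common kernel of a finite, nonempty set of homomorphisms $\varphi\colon L\to\Z$.

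For each such $\varphi$, consider the functions $u\colon G\to\Zb$ satisfying
\[
u(x\ell)=u(x)+\varphi(\ell)\qquad(x\in G,\ \ell\in L).
\]
The group $G$ acts on them by $(gu)(x)=u(g^{-1}x)$. Evaluation at coset representatives identifies the set of these functions with $\Zb{}^{[G:L]}$, and $G$ then acts by permuting and translating coordinates. Define
\[
u_\varphi(h\ell)=\varphi(\ell)\quad(h\in H,\ \ell\in L),\qquad u_\varphi(x)=\infty\quad(x\notin HL).
\]
This is well defined because $\varphi$ vanishes on $L\cap H$, and it is fixed by $H$. Conversely, if $g$ fixes every $u_\varphi$, then $u_\varphi(g)=u_\varphi(1)=0$. So $g=h\ell$ with $\varphi(\ell)=0$ for every $\varphi$, and $g\in H$. Thus the tuple $(u_\varphi)$ has stabilizer $H$.

Apply this to $H_1,\dots,H_m$ and also to $H_0=1$. Placing the resulting blocks of coordinates side by side gives a homomorphism $\psi\colon G\to\Z\wr S_n$. Let $a^j\in\Zb{}^n$ equal the point just constructed for $H_j$ on the $j$th block, and $\infty$ on all other blocks. Its stabilizer is $H_j$. Send $g$ to $\rho(\psi(g),w(g))$ and set $W_j=W(a^j)$. By \eqref{eq:equiv} and the claim, $g$ extends over $W_j$ exactly when $g\in H_j$. The case $j=0$ shows that $G\to\MCG(Y)$ is injective.
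\end{proof}

\begin{remark}
When $G$ is finite, one homology sphere realizes all of its subgroups at once. The boundaries constructed here are reducible, and $G$ is not their full mapping class group. Unlike \cite{Masuda}, we do not claim for general infinite $G$ that the twists can be distinguished inside a single closed 4-manifold.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Theorem~\ref{thm:main} shows that (c) implies (b), and (b) clearly implies (a). We prove that (a) implies (c).

Call a group \emph{small} if it has no nonabelian free subgroup. Subgroups and quotients of small groups are small. So are central extensions, because nonabelian free groups have trivial center. Call a group \emph{tame} if each of its small subgroups is finitely generated and virtually abelian. It follows that tameness passes to subgroups, finite products, finite-index overgroups, and quotients by central subgroups. If $F$ is a compact orientable surface, then its mapping class group rel boundary, $\Mod(F)$, is tame \cite{BLM,McCarthy}.

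We first show that if $N$ is an irreducible homology sphere, then
\begin{equation}\label{eq:tame}
\MCG(N)\to\Out(\pi_1N)\ \text{ has finite kernel and tame image.}
\end{equation}
If $N$ contains no incompressible torus, then by geometrization it is hyperbolic or Seifert fibered with at most three singular fibers, and $\MCG(N)$ is finite; see \cite{Gabai,BO} and the survey \cite{Survey}. Otherwise $N$ is Haken. The map is then injective \cite{Waldhausen}, and Dehn twists along incompressible tori generate a finite-index subgroup of $\MCG(N)$ \cite[Corollary 27.6]{Johannson}.

Every closed surface in $N$ separates. Hence each Seifert piece of the JSJ decomposition (possibly $N$ itself) has planar base, and every incompressible torus is isotopic to a JSJ torus or to a vertical torus in a Seifert piece. Deleting neighborhoods of the singular fibers and of the JSJ tori from the Seifert pieces leaves products $F_j\times S^1$ with $F_j$ planar. Consider the homomorphism
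\[
\Lambda=\Z^q\times\prod_j\big(H^1(F_j,\partial F_j)\times\Mod(F_j)\big)\longrightarrow\MCG(N)
\]
defined as follows. The factor $\Z^q$ acts by twists along the JSJ tori, and $\Mod(F_j)$ acts on the first coordinate of $F_j\times S^1$. A cohomology class, represented by a map $v\colon F_j\to S^1$ equal to $1$ near $\partial F_j$, acts by $(x,z)\mapsto(x,v(x)z)$. These last two actions commute up to isotopy because $F_j$ is planar, so that $\Mod(F_j)$ acts trivially on $H^1(F_j,\partial F_j)\cong H_1(F_j)$. All other pairs of factors have disjoint supports. The group $\Lambda$ is tame, and its image contains every torus twist. So it suffices to show that the kernel is central.

Let $\lambda$ lie in the kernel, and let $\phi$ be its component in $\Mod(F_j)$. If $F_j$ has at most three boundary components, then $\Mod(F_j)$ is abelian. Otherwise the base orbifold $O$ of the corresponding Seifert piece $S$ is hyperbolic, since the only exception, $S^2(2,2,2,2)$, is not the base of a homology sphere. The map $\lambda$ preserves $S$, fixes a point of $\partial F_j\times S^1$, and induces an inner automorphism of $\pi_1N$. The subgroup $\pi_1S$ is its own normalizer: it is the stabilizer of a vertex of the Bass--Serre tree and, being nonabelian, fixes no other vertex. So $\lambda$ induces an inner automorphism of $\pi_1S$, and therefore $\phi$ induces an inner automorphism of $\pi_1^{\mathrm{orb}}O$. The mapping class group of $O$, with boundary circles regarded as punctures, injects into $\Out(\pi_1^{\mathrm{orb}}O)$ \cite{MH}. Hence $\phi$ is a product of boundary twists, and so is central. This proves \eqref{eq:tame}.

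Now let $W$ be a $G$-cork with boundary $Y$, where $G$ is small. We may assume $Y\neq S^3$, and we write $Y=N_1\#\cdots\#N_p$ with each $N_i\neq S^3$ an irreducible homology sphere. By the Kurosh subgroup theorem, $G$ permutes the conjugacy classes of the free factors $\pi_1N_i$ of $\pi_1Y$. After passing to a subgroup of finite index, we may assume that $G$ preserves each of these classes and preserves orientation. Free factors are their own normalizers, so we get a homomorphism
\[
\theta\colon G\longrightarrow\prod_i\Out(\pi_1N_i).
\]

Let $Q$ be the cobordism from $\bigsqcup N_i$ to $Y$ obtained by boundary summing the products $N_i\times I$ with a 4-ball. It consists of a collar on $\bigsqcup N_i$ and $p-1$ one-handles. Every orientation-preserving diffeomorphism of $Y$ is isotopic to a composite of diffeomorphisms supported in punctured summands, interchanges of summands, and slides of a summand around a loop \cite{McCullough}. Each of these extends over $Q$; for a slide, drag the ball along which $N_i\times I$ is attached. So each $g\in G$ extends to a diffeomorphism $\hat g$ of $Q$. Since $\pi_1Y\to\pi_1Q$ is an isomorphism, $\hat g$ preserves each $N_i$ and induces $\theta(g)$ there. By \eqref{eq:tame}, the small group $\theta(G)$ is finitely generated and virtually abelian.

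It remains to show that $\ker\theta$ is finite, since a finitely generated group that is finite-by-(virtually abelian) is virtually abelian. The manifold $T=Q\cup_YW$ is obtained from $W$ by adding 3-handles, so it is simply connected. Regard each $\hat g$ with $g\in\ker\theta$ as an embedding $Q\to T$ taking $\bigsqcup N_i$ onto $\partial T$. By \eqref{eq:tame}, the restrictions to $\bigsqcup N_i$ fall into finitely many isotopy classes. Once this restriction is fixed, the embedding is determined up to isotopy by the framed cores of the one-handles. In a simply connected 4-manifold, a system of arcs is determined up to isotopy by its endpoints, and each arc has two framings. So the embeddings $\hat g$ fall into finitely many isotopy classes.

If $\hat g$ and $\hat h$ are isotopic, then isotopy extension gives a diffeomorphism of $T$ that restricts to $\hat h\hat g^{-1}$ on $Q$. Its restriction to $W$ extends $hg^{-1}$. Since $W$ is a $G$-cork, $g=h$. Thus $\ker\theta$ is finite.
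\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
By \cite{CFHS,Matveyev} and the Separation Theorem of \cite{MS}, there are disjoint compact contractible submanifolds $B_g\subset X_1$, for $g\neq1$, with boundary involutions $h_g$, satisfying the following. Regluing $B_g$ by $h_g$ gives $X_g$, and both $B_g\cup_{\mathrm{id}}-B_g$ and $B_g\cup_{h_g}-B_g$ are diffeomorphic to $S^4$.

Join the $B_g$ by one-handles to form a contractible $A_1\subset X_1$, with boundary $M$ and exterior $Z$. Let $A_g$ be the filling of $M$ obtained from $A_1$ by replacing the summand $B_g$ with $h_gB_g$. Then for all $g\in G$,
\begin{equation}\label{eq:simple}
Z\cup_MA_g\cong X_g\qquad\text{and}\qquad A_1\cup_MA_g\cong S^4.
\end{equation}

Use \eqref{eq:sym} with $n=|G|$, labeling the pairs of positions by the elements of $G$. Let $G$ act through left multiplication and $w$. Let $W$ be the sum with $A_{x^{-1}}$ in both positions labeled $x$. Then $gW$ has $A_{x^{-1}g}$ in those positions. Let $Z'$ be the sum with $Z$ in the upper position labeled $1$ and $A_1$ in all other positions. By \eqref{eq:glue} and \eqref{eq:simple}, $Z'\cup_YgW\cong X_g$. For $g=1$ this embeds $W$ in $X_1$, and for general $g$ it identifies the twist. All of $G$ extends over the sum of $2n$ copies of $A_1$. This proves the first assertion.

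Now let $G=\{1,g\}$. Let $\tau$ be the involution $\operatorname{diag}(-1,-1,1,w(g))$ of $B^4$. It exchanges the hemispheres $\{x_1>0\}$ and $\{x_1<0\}$ of $S^3$. This time form sums using only two balls, $b$ in the first hemisphere and $\tau b$ in the second. Then $\tau$ induces an involution of the resulting $Y$, with orientation character $w$. Put
\[
W=A_1\natural A_g,\qquad W_0=A_1\natural A_1,\qquad Z'=Z\natural A_1.
\]
As before, $Z'\cup_YW\cong X_1$ and $Z'\cup_Y\tau W\cong X_g$, and $\tau$ extends over $W_0$. It remains to make the boundary hyperbolic. As in \cite{AKMRhyp}, we add an equivariant invertible cobordism. That paper treats only orientation-preserving actions, so we give a direct construction.

Choose a small disk in the equatorial sphere $\{x_1=0\}$ that is disjoint from its image under $\tau$. Stabilize the sphere by a small tube at this disk, and by the image of that tube under $\tau$. This gives an invariant surface $F\subset Y$ of genus two, with $Y=N\cup_F\tau N$. Attach a one-handle to $Y\times I$ along $\operatorname{int}N\times\{1\}$, together with its image under $\tau$. On the new boundary, $N$ has become $N\#(S^1\times S^2)$.

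By Myers \cite[Theorem 1.1]{Myers}, the circle $S^1\times\{\mathrm{pt}\}$ is homotopic in $N\#(S^1\times S^2)$ to a knot $K$ whose exterior is \emph{excellent}: it is Haken, boundary-irreducible, anannular and atoroidal. Gluing two excellent manifolds along a boundary component of genus two gives an excellent manifold \cite[Lemma 2.1]{Myers}. So the complement of $K\cup\tau K$ is hyperbolic, by Thurston's hyperbolization theorem. Attach a 2-handle along $K$, together with its image under $\tau$. We obtain a cobordism $U$ from $Y$ to a 3-manifold $Y'$, and $\tau$ extends to an involution of $U$. If the framing on $K$ is sufficiently large, then $Y'$ is hyperbolic by the hyperbolic Dehn surgery theorem \cite{Thurston}.

The 2-handles cancel the one-handles homotopically, so $Y\to U$ is a homotopy equivalence. Hence $W\cup U$ and $W_0\cup U$ are fillings of $Y'$, and $\tau$ extends over the second. Moreover, $U\cup_{Y'}-U\cong Y\times I$ rel boundary, by Mazur's argument \cite{Mazur}. Indeed, this double is obtained from $(Y\times I)\,\#\,2(S^1\times S^3)$ by surgery on $K$ and $\tau K$. These circles are homotopic, hence isotopic, to the circles $S^1\times\{\mathrm{pt}\}$ in the two summands, and surgery on such a circle with either framing removes its summand.

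Finally, $\tau(W\cup U)\cong(\tau W)\cup U$ as fillings of $Y'$, because $\tau$ extends over $U$. So gluing $Z'\cup_Y-U$ to $W\cup U$ gives $Z'\cup_YW\cong X_1$, while gluing it to $\tau(W\cup U)$ gives $Z'\cup_Y\tau W\cong X_g$. Thus $W\cup U$ has all the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKMR} D. Auckly, H.\,J. Kim, P. Melvin, D. Ruberman, \emph{Equivariant corks}, Algebr. Geom. Topol. 17 (2017) 1771--1783.

\bibitem{AKMRhyp} D. Auckly, H.\,J. Kim, P. Melvin, D. Ruberman, \emph{Equivariant hyperbolization of 3-manifolds via homology cobordisms}, arXiv:1804.03777.

\bibitem{Survey} P. Bader, R. Boyd, G. Carfora, G. Corrigan, D. Galvin, C. Nagy, J. Nicholson, W. Niu, I. Nonino, M. Pencovitch, M. Powell, \emph{A survey on mapping class groups of 3-manifolds}, preprint (2026).

\bibitem{BLM} J. Birman, A. Lubotzky, J. McCarthy, \emph{Abelian and solvable subgroups of the mapping class group}, Duke Math. J. 50 (1983) 1107--1120.

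\bibitem{BO} M. Boileau, J.-P. Otal, \emph{Scindements de Heegaard et groupe des hom\'eotopies des petites vari\'et\'es de Seifert}, Invent. Math. 106 (1991) 85--107.

\bibitem{CFHS} C. Curtis, M. Freedman, W.-C. Hsiang, R. Stong, \emph{A decomposition theorem for h-cobordant smooth simply-connected compact 4-manifolds}, Invent. Math. 123 (1996) 343--348.

\bibitem{DHM} I. Dai, M. Hedden, A. Mallick, \emph{Corks, involutions, and Heegaard Floer homology}, arXiv:2002.02326.

\bibitem{DMZ} I. Dai, A. Mallick, I. Zemke, \emph{Gompf's cork and Heegaard Floer homology}, arXiv:2312.08258.

\bibitem{FS} R. Fintushel, R. Stern, \emph{Knots, links, and 4-manifolds}, Invent. Math. 134 (1998) 363--400.

\bibitem{Froyshov} K. Fr{\o}yshov, \emph{Compactness and gluing theory for monopoles}, Geom. Topol. Monogr. 15 (2008).

\bibitem{Gabai} D. Gabai, \emph{The Smale conjecture for hyperbolic 3-manifolds}, J. Differential Geom. 58 (2001) 113--149.

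\bibitem{Gompf} R. Gompf, \emph{Infinite order corks}, Geom. Topol. 21 (2017) 2475--2484.

\bibitem{HP} K. Hayden, L. Piccirillo, \emph{New curiosities in the menagerie of corks}, arXiv:2005.08928.

\bibitem{Johannson} K. Johannson, \emph{Homotopy equivalences of 3-manifolds with boundaries}, Lecture Notes in Math. 761, Springer (1979).

\bibitem{LRS} J. Lin, D. Ruberman, N. Saveliev, \emph{On the Fr{\o}yshov invariant and monopole Lefschetz number}, arXiv:1802.07704.

\bibitem{MH} C. Maclachlan, W. Harvey, \emph{On mapping-class groups and Teichm\"uller spaces}, Proc. London Math. Soc. 30 (1975) 496--512.

\bibitem{Masuda} H. Masuda, \emph{Infinite nonabelian corks}, arXiv:1904.09541.

\bibitem{Matveyev} R. Matveyev, \emph{A decomposition of smooth simply-connected h-cobordant 4-manifolds}, J. Differential Geom. 44 (1996) 571--582.

\bibitem{Mazur} B. Mazur, \emph{A note on some contractible 4-manifolds}, Ann. of Math. 73 (1961) 221--228.

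\bibitem{McCarthy} J. McCarthy, \emph{A ``Tits-alternative'' for subgroups of surface mapping class groups}, Trans. Amer. Math. Soc. 291 (1985) 583--612.

\bibitem{McCullough} D. McCullough, \emph{Mappings of reducible 3-manifolds}, Banach Center Publ. 18 (1986) 61--76.

\bibitem{MS} P. Melvin, H. Schwartz, \emph{Higher order corks}, Invent. Math. 224 (2021) 291--313.

\bibitem{Myers} R. Myers, \emph{Excellent 1-manifolds in compact 3-manifolds}, Topology Appl. 49 (1993) 115--127.

\bibitem{Tange} M. Tange, \emph{Notes on Gompf's infinite order corks}, arXiv:1609.04345.

\bibitem{Thurston} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes (1978).

\bibitem{Waldhausen} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. 87 (1968) 56--88.

\end{thebibliography}

\end{document}
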